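\documentclass[aps,pra,preprint]{revtex4}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ra{\rangle}
\def\la{\langle}
\def\fin{{\bullet}}
\def\emp{{\circ}}
\def\rt{{\triangleright}}
\def\lt{{\triangleleft}}
\def\st{{\diamond}}

\begin{document}

\title{Exponential Entangling Capability of Non-Hermitian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermitian interaction of bounded strength builds up entanglement at most linearly in time, however large the systems that it connects. In this paper we find the law that replaces this one for non-Hermitian Hamiltonians. For nearest-neighbour chains with gain and loss of amplitude $\gamma$, we show that the largest entanglement that can be created across a bond in time $t$ lies between $c_1e^{\gamma t}/\sqrt{\gamma t}$ and $c_2e^{\gamma t}$ for large $t$. The upper bound holds for every chain length and with arbitrary ancillas. The lower bound is reached by a translation-invariant $PT$-symmetric chain with a fixed number of levels per site. Furthermore, we show that the growth can be exponential even when the $PT$ symmetry is unbroken, and that in two dimensions the entangling capability of a single bond becomes infinite after a finite time. This establishes a dynamical form of Pati's conjecture that the equivalence of $PT$-symmetric and usual quantum theory fails under local operations and classical communication.
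\end{abstract}

\maketitle

\section{Introduction}

Entanglement between two laboratories has to be produced by an interaction, and it is natural to ask how long this takes. In usual quantum theory the answer is well understood. D\"ur {\it et al.} found the best rate for two qubits \cite{dur}. The small incremental entangling theorem says that a bounded interaction between finite-level systems has a bounded rate, whatever is attached to its two ends \cite{bravyi,vmv,stott}. The entanglement across one bond of a spin chain therefore grows at most linearly in time.

Non-Hermitian Hamiltonians appear in $PT$-symmetric quantum theory \cite{bbj,most}, and they also describe open systems conditioned on the absence of quantum jumps. Pati \cite{pati} introduced entanglement in the $PT$-symmetric setting and bounded the entanglement rate of two $PT$qubits. He asked whether the results known for Hermitian Hamiltonians remain true for larger systems, and proposed an entangled version of the brachistochrone problem. He also conjectured that the equivalence with usual quantum theory may fail under local operations and classical communication (LOCC). Zielinski and Wang \cite{zw} refined the two-qubit analysis and recovered the Hermitian formula for the maximal rate.

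Later work showed that normalized non-unitary evolution can behave quite differently. Local $PT$-symmetric evolution can signal and can increase entanglement \cite{lee,chen}. Two qubits can be entangled faster near an exceptional point \cite{li}. In chains, correlations can leave the Lieb-Robinson light cone \cite{ashida,ts,barch}, and entanglement growth has been studied in particular models \cite{ts,barch2}. Exponential growth has been reported for the entropy of the biorthogonal reduced matrix \cite{lu}, but that matrix need not be positive and its entropy does not count ebits. To our knowledge, it has not been determined how much entanglement a local non-Hermitian Hamiltonian can create in a given time.

In this paper we answer this question at the level of the growth exponent. Let ${\cal E}(t)$ be the largest entanglement that a chain can create across a bond in time $t$. Suppose that the sites have at most $q$ levels, and that the bond terms have norm at most $J$ and anti-Hermitian part at most $\gamma$. For $q\ge28$, $J>\gamma>0$ and large $t$, we will prove that
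\begin{equation}
c_1\,\frac{e^{\gamma t}}{\sqrt{\gamma t}}\ \le\ {\cal E}(t)\ \le\ c_2\,e^{\gamma t},
\label{main}
\end{equation}
where $c_1,c_2>0$ depend only on $q$ and $J/\gamma$. Thus the exponent is exactly $\gamma$, independently of the coupling strength and the number of levels. First we recall the Hermitian bound and define the setting. Then we construct the chain that gives the lower bound, and show what survives when the $PT$ symmetry is unbroken, in one and in two dimensions. Towards the end we prove the upper bound and return to Pati's questions.

Several of our tools have earlier sources. The clock construction goes back to Feynman \cite{feyn}, and a sweeping head that distributes Bell pairs on a line was used by Irani \cite{irani}. The exponential spreading of operators in complex time, and its breakdown on planar trees, are due to Araki \cite{araki} and Bouch \cite{bouch}. The idea of bounding a Schmidt rank at the least used of several neighbouring bonds is due to Arad {\it et al.} \cite{aklv}, and was applied to thermal states in Ref.~\cite{kaa}.

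\section{Entanglement generation in usual quantum theory}

Let Alice and Bob share a pure state $|\Psi\ra$, and let $p_1\ge p_2\ge\cdots$ be the eigenvalues of Alice's reduced state. The entanglement is
\begin{equation}
E(\Psi)=-\sum_ip_i\ln p_i ,
\end{equation}
so that one ebit equals $\ln2$. Suppose that the only coupling between the laboratories is a Hermitian operator $h$ on two $q$-level systems. Then $|dE/dt|\le(2\ln q+1)\|h\|$ for ancillas of any finite size. This form of the small incremental entangling theorem is Theorem 2(iii) of Ref.~\cite{stott}. The average entanglement cannot grow under LOCC. Hence any protocol that starts from a product state, and uses LOCC together with $h$ for a total time $\tau$, ends with average entanglement \cite{bhls}
\begin{equation}
E\le(2\ln q+1)\,\|h\|\,\tau .
\label{sie}
\end{equation}

We will use two more standard facts. If a measurement by Bob leaves $n$ ebits with probability $p$, then concavity of the entropy gives
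\begin{equation}
E(\Psi)\ge p\,n\ln2 .
\label{conc}
\end{equation}
Also, $E(\Psi)\le2\ln\sum_i\sqrt{p_i}$, since the right-hand side is the R\'enyi entropy of order $1/2$.

\section{Non-Hermitian chains}

Our setting is specified as follows.

\medskip\noindent
(i) The system is a finite chain. Each site has at most $q$ levels and a positive inner product, which may be the usual one or a $CPT$ inner product. As in Ref.~\cite{pati}, the composite system carries the product of these inner products. Norms, adjoints and partial traces refer to it.

\medskip\noindent
(ii) The Hamiltonian is $H=\sum_jh_j$, where $h_j$ is time independent, acts on the sites $j$ and $j+1$, and includes the single-site terms. With ${\rm Im}\,h=(h-h^\dagger)/2i$, we assume
\begin{equation}
\|h_j\|\le J,\qquad\|{\rm Im}\,h_j\|\le\gamma .
\label{class}
\end{equation}

\noindent
(iii) Alice holds the sites to the left of some bond and Bob holds the rest. Both may hold finite ancillas. The initial state is a product between Alice and Bob.

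\medskip\noindent
(iv) The state at time $t$ is
\begin{equation}
|\Psi(t)\ra=\frac{e^{-iHt}|\Psi(0)\ra}{\|e^{-iHt}\Psi(0)\|}.
\end{equation}

The entangling capability ${\cal E}(t)$ is the supremum of $E(\Psi(t))$ over all lengths, Hamiltonians and initial states allowed by (i)--(iv).

A few remarks will be useful. If every $h_j$ is Hermitian with respect to the product $CPT$ inner product, then $\gamma=0$ and Eq.~(\ref{sie}) applies. An interaction that merely commutes with $PT\otimes PT$ need not have this property.

We take $PT$ to be a product of single-site antiunitary involutions. Each such involution is complex conjugation in a suitable orthonormal basis, so different choices are related by single-site unitaries. In particular, a Hamiltonian that is real in an orthonormal product basis is $PT$ symmetric. If its spectrum is also real and simple, its eigenvectors can be chosen real, and the symmetry is unbroken. It is then similar to a Hermitian operator.

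Finally, for any operator $A$ and $s\ge0$ we have
\begin{equation}
\|e^{\pm iAs}\|\le e^{s\|{\rm Im}A\|},
\label{lognorm}
\end{equation}
as one sees by differentiating $\|e^{\pm iAs}\psi\|^2$.

\section{Generation of entanglement with gain and loss}
\label{gen}

The idea is to let a clock create $n$ ebits in about $n^2$ steps. The amplitude for finishing within the time $t$ is very small. However, once the clock has finished, it runs along an amplifier and turns loss into gain on every site that it passes. For a suitable length of the amplifier, the finished branch dominates the state.

\medskip\noindent
{\bf Theorem 1.} {\it Let $J>\gamma>0$ and $\kappa=\min\{\gamma/2,J-\gamma\}$. There is a fixed $PT$-symmetric bond term with $q=28$, satisfying (\ref{class}), with the following property. For every sufficiently large $t$ there are a chain with this term on all bonds and an initial state, a product over all sites, for which}
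\begin{equation}
E(\Psi(t))\ge\frac19\sqrt{\frac\kappa\gamma}\ \frac{e^{\gamma t}}{\sqrt{\gamma t}}.
\end{equation}

\noindent{\it Proof.} Each site consists of a mobile qubit, a fixed qubit, and a control system with seven orthonormal states $\fin,\emp,\rt,\lt,\st,+,-$. We call $\rt,\lt,\st$ the head symbols. Consider the following moves on two neighbouring sites:
\begin{equation}
\begin{array}{lll}
{\rm (a)}\ \ \st\,\emp\to\fin\,\rt,\qquad &
{\rm (b)}\ \ \rt\,\emp\to\emp\,\rt,\qquad &
{\rm (c)}\ \ \rt\,{\pm}\to\lt\,{\pm},\\
{\rm (d)}\ \ \emp\,\lt\to\lt\,\emp,\qquad &
{\rm (e)}\ \ \fin\,\lt\to\fin\,\st,\qquad &
{\rm (f)}\ \ \st\,{\pm}\to{\mp}\,\st .
\end{array}
\label{rules}
\end{equation}
Move (d) also swaps the two mobile qubits. The other moves do not touch the qubits. Let $v_j$ be the sum of these transition operators on the bond $(j,j+1)$. The eight left-hand sides and the eight right-hand sides are all different, so $\|v_j+v_j^\dagger\|=1$. With $Z=|{+}\ra\la{+}|-|{-}\ra\la{-}|$, put
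\begin{equation}
h_j=\kappa(v_j+v_j^\dagger)+i\gamma Z_{j+1}.
\end{equation}
This satisfies (\ref{class}). It commutes with $PT$ if $P$ exchanges $+$ and $-$ on every site and $T$ is complex conjugation.

Let $n$ be even. Number the sites $0,1,\ldots,n+L$, and give Alice those up to $n/2$. Initially the two qubits of each site form a Bell pair, and the control configuration is
\begin{equation}
\st\ \emp^n\ {-}^L .
\end{equation}
The moves proceed in rounds $i=1,\ldots,n$. Round $i$ starts from $\fin^{i-1}\,\st\,\emp^{n-i+1}\,{-}^L$. It consists of move (a), then $n-i$ moves (b), move (c), $n-i$ moves (d), and move (e). Its effect on the qubits is to carry the mobile qubit at site $n$ to site $i$, while those at the sites $i,\ldots,n-1$ shift one place to the right. After
\begin{equation}
N=\sum_{i=1}^n[2(n-i)+3]=n^2+2n
\end{equation}
moves, the configuration is $\fin^n\,\st\,{-}^L$ and the mobile qubits of the sites $1,\ldots,n$ are in reverse order. Each of them is now on the opposite side of the cut from its partner, so Alice and Bob share $n$ ebits. Move (f) then gives $\fin^n\,{+}^m\,\st\,{-}^{L-m}$ for $m=1,\ldots,L$.

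Let $|s\ra$, $0\le s\le N+L$, be the state after $s$ moves. These states have different control configurations, so they are orthonormal. Each configuration has one head. Inspecting its two neighbours shows that exactly one left-hand side of (\ref{rules}) occurs, except for $s=N+L$, where none does. Likewise exactly one right-hand side occurs, except for $s=0$. Hence the states $|s\ra$ span an invariant subspace. On it $-iH=K-\gamma L$, where
\begin{equation}
K=-i\kappa\sum_{s<N+L}\big(|s+1\ra\la s|+|s\ra\la s+1|\big)+2\gamma\sum_sm_s|s\ra\la s|,\qquad m_s=\max\{0,s-N\}.
\end{equation}
So $|\Psi(t)\ra$ is proportional to $|\Phi\ra=e^{Kt}|0\ra$.

Call the part of $|\Phi\ra$ with $s\ge N$ finished. Bob can project on it by reading the control symbol at site $n$. In this part Alice's control symbols are all $\fin$ and the state of the qubits does not depend on $s$, so it carries exactly $n$ ebits. By Eq.~(\ref{conc}), it remains to show that the unfinished part is relatively small.

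Expand $e^{Kt}$ in a Dyson series in the hopping term. There are at most $2^k$ walks of $k$ steps. A walk from $0$ that ends at some $s<N$ only visits states with $m_s\le k/2$, so its contribution has modulus at most $e^{\gamma kt}(\kappa t)^k/k!$. Therefore
\begin{equation}
\|\Phi_{\rm unfinished}\|\le\exp\big(2\kappa t\,e^{\gamma t}\big).
\label{unf}
\end{equation}

Next we bound $\|\Phi\|$ from below. Since $3\kappa<2\gamma$, the last Gershgorin disc of $K$ is disjoint from the others. So $K$ has an eigenvalue $\lambda$ with $|\lambda-2\gamma L|\le\kappa$. Its eigenvector $\xi$ satisfies
\begin{equation}
-i\kappa(\xi_{s+1}+\xi_{s-1})=(\lambda-2\gamma m_s)\,\xi_s\qquad(0\le s<N+L,\ \ \xi_{-1}=0).
\end{equation}
With $\nu=3\gamma/\kappa$, this gives
\begin{equation}
|\xi_{s+1}|\le(2\gamma L/\kappa+2)\max_{s'\le s}|\xi_{s'}|\le\nu L\max_{s'\le s}|\xi_{s'}| .
\end{equation}
Hence $|\xi_s|\le(\nu L)^{N+L}|\xi_0|$ for all $s$. The matrix $K$ is symmetric, so $\xi^{\rm T}\Phi=e^{\lambda t}\xi_0$, and
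\begin{equation}
\|\Phi\|\ge\frac{e^{2\gamma Lt-\kappa t}}{(\nu L)^{N+L}\sqrt{N+L+1}}.
\end{equation}

Now choose $L=\lfloor e^{2\gamma t-1}/\nu\rfloor$, and let $n$ be the largest even number with $N\le L/(4\gamma t)$. Then $e^{2\gamma Lt}(\nu L)^{-L}\ge e^L$ and $(\nu L)^{-N}\ge e^{-L/2}$. Thus $\ln\|\Phi\|\ge(1/2-o(1))L$ as $t\to\infty$. Since $L$ is of order $e^{2\gamma t}$, this overwhelms (\ref{unf}), and the finished part has probability $1-o(1)$. Finally,
\begin{equation}
n=(1-o(1))\sqrt{\frac{\kappa}{12e\gamma}}\ \frac{e^{\gamma t}}{\sqrt{\gamma t}},
\end{equation}
and $\ln2/\sqrt{12e}>1/9$. The theorem follows from Eq.~(\ref{conc}). $\square$

\section{Generation of entanglement with unbroken $PT$ symmetry}

The chain above has complex eigenvalues, and one might think that they are responsible for the effect. They are not needed. We now use moves that run in one direction only, and change the amplifier.

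\medskip\noindent
{\bf Theorem 2.} {\it For $q=36$ and every sufficiently large $Jt$, there are a $PT$-symmetric chain with $\|h_j\|\le J$ and real simple spectrum, and a product initial state, such that $E(\Psi(t))\ge e^{Jt/44}$.}

\medskip\noindent
{\bf Theorem 3.} {\it Let $q=28$ and fix any $t\ge2(1+e^{14})/J$. For arbitrarily large ${\cal N}$, there is a subgraph of the square lattice with ${\cal N}$ sites, in which a single bond joins Alice to Bob, with the following property. It carries a $PT$-symmetric Hamiltonian with bond terms of norm at most $J$ and real simple spectrum, and a product initial state, such that $E(\Psi(t))\ge\frac13\sqrt{{\cal N}/\ln{\cal N}}$.}

\medskip
We first give the two models and the part of the proof that they share. Both keep the sites $0,\ldots,n$, their initial state, the cut, and the moves (a)--(e).

For the chain, add control symbols $0$ and $1$, and replace (f) by
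\begin{equation}
\st\,{-}\to0\,\st,\qquad\st\,{+}\to1\,\st,\qquad1\,0\to0\,1 .
\end{equation}
The initial configuration is $\st\,\emp^n\,({+}{-})^L\,{-}^M$.

For the plane, the sites $0,\ldots,n$ form a wire, and site $n$ is joined to the root of a tree with $L$ vertices. All these vertices start in the state $-$. On the joining bond we use (c) and $\st\,{-}\to\st\,{+}$. On each edge of the tree, directed away from the root, we use ${+}{-}\to{+}{+}$.

In both models let $V$ be the sum of all the transition operators, and put $H_0=(J/2)V$ and $u=Jt/2$. On each bond different moves have different left-hand sides and different right-hand sides, so the bond terms have norm $J/2$.

{\it Spectrum.} No nonempty sequence of moves returns to its starting configuration, whatever that configuration is. Indeed, each new move other than $10\to01$ lowers the number of symbols $\pm$ (chain) or $-$ (plane), and no move raises it. Move (a) raises the number of $\fin$, and no move lowers it. So none of these moves occurs in a cycle. Without (a), move (c) irreversibly lowers the number of $\rt$, and move (e) irreversibly raises the number of $\st$. The remaining moves shift $\rt$ and $1$ only to the right and $\lt$ only to the left.

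It follows that $V$ is real and strictly triangular in some ordering of the product basis. Number the sites and put $\Delta=\sum_jq^j\,{\rm diag}(0,\ldots,q-1)_j$, whose diagonal entries are all different. For every $\epsilon>0$, the Hamiltonian $H_0+\epsilon\Delta$ is real and triangular with real simple spectrum. For small $\epsilon$ its bond terms have norm at most $J$. For a fixed system and time, $E(\Psi(t))$ is continuous in $\epsilon$. So it suffices to prove the bounds, with strict inequality, for $H_0$.

{\it Amplitudes.} The states reachable from $|0\ra$ are labelled by their control configurations and are orthonormal. The configuration determines the number of moves made. In the chain this is the number of head moves plus the total displacement of the symbols $1$, and in the plane it is the number of head moves plus the number of $+$. Hence the amplitudes of $e^{-iuV}|0\ra$ have the same moduli as those of $|\Phi\ra=e^{uV}|0\ra$.

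The entries of $V$ are nonnegative. If there are $w$ sequences of $k$ moves from one state to another, the corresponding entry of $e^{\sigma V}$ is at least $w\sigma^k/k!$ for $\sigma\ge0$. Also $e^{\sigma V}\ge I$ entrywise. We can therefore bound $\|\Phi\|$ from below by dividing $u$ into intervals and following chosen intermediate states. The first $N$ moves are forced, so the unfinished part has norm at most $\sum_{s<N}u^s/s!\le e^u$. As before, Bob can project on the finished part, which carries $n$ ebits.

\medskip\noindent
{\it Proof of Theorem 2.} Put $M=\lfloor(u-1)/e\rfloor$ and $L=\lfloor e^{M/4}\rfloor$, and let $n$ be the largest even number with $N\le L$. In an interval of length $1$, let the head make all its $N'=N+2L+M$ moves. This leads to $\fin^n\,(10)^L\,0^M\,\st$ with amplitude at least $1/N'!$.

In each of $M$ further intervals of length $e$, let every symbol $1$ hop once. These $L$ hops can be made in any order, so each interval contributes a factor $L!\,e^L/L!=e^L$. Since $N'\le3L+M$,
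\begin{equation}
\ln\|\Phi\|\ge LM-N'\ln N'\ge(1/4-o(1))LM .
\end{equation}
This is much larger than $u$, so the finished part has probability $1-o(1)$. Moreover $n=(1-o(1))e^{M/8}$, which is of order $e^{Jt/(16e)}$. As $16e<44$, the theorem follows from Eq.~(\ref{conc}). $\square$

\medskip\noindent
{\it Proof of Theorem 3.} Let ${\cal T}_0$ be a single vertex. To form ${\cal T}_k$, draw a letter H centred at the origin with its four tips at $(\pm2^{k-1},\pm2^{k-1})$, and place a copy of ${\cal T}_{k-1}$ with its root at each tip. The root of ${\cal T}_k$ is the origin.

By induction, ${\cal T}_k$ lies in the square $|x|,|y|\le2^k-1$ and meets the $y$ axis only at its root. So the four copies are disjoint, each meets the H only at its own root, and ${\cal T}_k$ is a tree. The wire can be laid along the negative $y$ axis. The number of vertices obeys $L_k=4L_{k-1}+3\cdot2^k-3$. Hence $L_k=3\cdot4^k-3\cdot2^k+1$ and $4^k\le L_k\le4^{k+1}$.

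Take the tree ${\cal T}_k$, with $L=L_k$, and let $d_x$ be the size of the subtree rooted at the vertex $x$. By the hook formula for trees \cite{knuth}, there are $L!/\prod_xd_x$ orders in which the vertices can be switched to $+$, each after its parent. The tree contains $4^{k-i}$ letters H of level $i$. Each has fewer than $3\cdot2^i$ vertices other than its tips, and these have $d_x\le4^{i+1}$. All remaining vertices are leaves. Thus
\begin{equation}
\sum_x\ln d_x\le\sum_{i\ge1}4^{k-i}\cdot3\cdot2^i\,(i+1)\ln4=9\ln4\cdot4^k\le13L .
\end{equation}

By assumption $u\ge1+e^{14}$. Use an interval of length $1$ for the first $N$ moves and an interval of length $e^{14}$ to fill the tree. This gives
\begin{equation}
\|\Phi\|\ge\frac1{N!}\,\frac{e^{14L}}{\prod_xd_x}\ge\frac{e^L}{N!}.
\end{equation}
Let $n$ be the largest even number with $N\ln N\le L/2$, and let $k\to\infty$ at fixed $t$. Then $\|\Phi\|\ge e^{L/2}$, so the finished part has probability $1-o(1)$. Also $n=(1-o(1))\sqrt{L/(2\ln L)}$ and ${\cal N}=(1+o(1))L$. Since $\ln2/\sqrt2>1/3$, the theorem follows. $\square$

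\section{Entangling capability of non-Hermitian chains}

Can some other chain do much better than that of Sec.~\ref{gen}? The difficulty is the normalization. The norm of the state may be exponentially small in the length of the chain, so an approximation of $e^{-iHt}$ with a small absolute error is not enough. We will control the relative error in terms of
\begin{equation}
X=X(t)=\frac J\gamma\,\big(e^{2\gamma t}-1\big).
\end{equation}

\noindent
{\bf Theorem 4.} {\it Under the assumptions (i)--(iv), for all $t\ge0$,}
\begin{equation}
E(\Psi(t))\le(9+4\ln q)\big(18+256J^2t^2+8\sqrt X\big).
\label{upper}
\end{equation}

Since $(\gamma t)^2\le e^{\gamma t}$, this gives the upper bound in (\ref{main}).

Number the sites so that Alice holds those with $j\le0$, and put $h_j=0$ beyond the ends of the chain. For an integer $r\ge1$, remove the window of bonds $0,\ldots,r-1$ and define
\begin{equation}
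G=\sum_{j<0}h_j+\sum_{j\ge r}h_j,\qquad
G_{a,b}=\sum_{j=-a}^{-1}h_j+\sum_{j=r}^{r+b-1}h_j .
\end{equation}
Neither operator couples Alice to Bob. The following estimate is of Araki's type \cite{araki}. It treats the two sides of the window separately, which is what gives the correct exponent.

\medskip\noindent
{\bf Lemma.} {\it Let $Y$ be any operator on the sites $0,\ldots,r$ with $\|Y\|\le y$. Put $F=e^{-i(G+Y)t}e^{iGt}$, and define $F_\ell$ in the same way with $G_{\ell,\ell}$ in place of $G$. Then}
\begin{equation}
\|F_\ell\|\le e^{yt+2X},\qquad\|F^{-1}\|\le e^{yt+2X},\qquad\|F-F_\ell\|\le2e^{yt+4X-\ell}.
\end{equation}

\noindent{\it Proof.} We have $\dot F=-i[G,F]-iYF$. For $a,b\ge0$, define $F_{a,b}(t)$ by
\begin{equation}
\dot F_{a,b}=-i[G_{a,b},F_{a,b}]-iYF_{a,b}-i[h_{-a},F_{a-1,b}]-i[h_{r+b-1},F_{a,b-1}].
\label{rec}
\end{equation}
Here operators with a negative index vanish, $F_{0,0}(0)=I$, and the other initial values are zero.

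By induction, $F_{a,b}$ acts only on the sites $-a,\ldots,r+b$. Therefore the only terms of $G-G_{a,b}$ that can fail to commute with it are $h_{-a-1}$ and $h_{r+b}$. Summing (\ref{rec}) over $a,b\le\ell$ then gives the equation satisfied by $F_\ell$. So $F_\ell=\sum_{a,b\le\ell}F_{a,b}$, and this equals $F$ for large $\ell$.

By Eq.~(\ref{lognorm}), the homogeneous part of (\ref{rec}) increases the norm in a time $s$ by a factor of at most $e^{[2\gamma(a+b)+y]s}$. The commutators with $h_{-a}$ and $h_{r+b-1}$ increase the norm by a factor of at most $2J$. Since $\dot X=2\gamma X+2J$, the functions $f_{a,b}=e^{yt}X^{a+b}/(a!\,b!)$ satisfy
\begin{equation}
\dot f_{a,b}=[2\gamma(a+b)+y]f_{a,b}+2J(f_{a-1,b}+f_{a,b-1}),
\end{equation}
with $f_{0,0}(0)=1$ and the other initial values zero. Duhamel's formula and induction on $a+b$ give $\|F_{a,b}\|\le f_{a,b}$.

Summing this proves the first bound. The third follows from
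\begin{equation}
\sum_{a>\ell}\frac{X^a}{a!}\le e^{eX-\ell}.
\label{tail}
\end{equation}
The inverse obeys $\frac{d}{dt}F^{-1}=-i[G,F^{-1}]+iF^{-1}Y$, so the same argument proves the second bound. $\square$

\medskip\noindent
{\it Proof of Theorem 4.} Put $c_q=9+4\ln q$ and $r_0=\lceil\max\{16,\,256J^2t^2,\,8\sqrt X\}\rceil$. Take any integer $r\ge r_0$, so that
\begin{equation}
Jt\le\frac{\sqrt r}{16},\qquad X\le\frac{r^2}{64},\qquad\sqrt r\le\frac r4 .
\end{equation}
Attach a complex variable to each bond of the window by setting $Y(z)=\sum_{j=0}^{r-1}z_jh_j$. Let $F(z)$ and $F_\ell(z)$ be the operators of the Lemma, with $\ell=r^2$. We omit the argument when all $z_j=1$. Then
\begin{equation}
e^{-iHt}|\Psi(0)\ra=F|\phi\ra,
\end{equation}
where $|\phi\ra=e^{-iGt}|\Psi(0)\ra$ is a product between Alice and Bob.

At $z=1$ we have $yt\le rJt\le r^2/64$. On the polydisc $|z_j|\le\sqrt r$ we have $yt\le r^2/16$. So the Lemma gives
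\begin{equation}
\|F^{-1}\|\le e^{3r^2/64},\qquad\|F-F_\ell\|\le2e^{-59r^2/64},\qquad\|F_\ell(z)\|\le e^{3r^2/32},
\label{three}
\end{equation}
the last bound holding on the whole polydisc.

{\it Approximation.} Let $A(z)=-it[G_{\ell,\ell}+Y(z)]$ and $D=r^3$, and consider the polynomial
\begin{equation}
Q(z)=\sum_{k=0}^D\frac{A(z)^k}{k!}\ e^{iG_{\ell,\ell}t}.
\end{equation}
On the polydisc, both $\|A(z)\|$ and $t\|G_{\ell,\ell}\|$ are at most $Jt(2r^2+r^{3/2})\le B$, where $B=3r^3/64$. As in (\ref{tail}), it follows that $\|Q(z)-F_\ell(z)\|\le e^{4B-D}\le e^{-r^2}$. In particular, $\|Q(z)\|\le2e^{3r^2/32}$.

Put $m=\lfloor r/\ln r\rfloor$. Let $R(z)$ be the sum of those monomials of $Q(z)$ in which every one of the $r$ variables has degree greater than $m$. Cauchy's estimate on the polydisc, together with $r^{-(m+1)/2}\le e^{-r/2}$, gives
\begin{equation}
\|R(1)\|\le2e^{3r^2/32}\left(\frac{r^{-(m+1)/2}}{1-r^{-1/2}}\right)^r\le2^{r+1}e^{-13r^2/32}\le e^{-11r^2/32}.
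\end{equation}
Hence $\widetilde F=Q(1)-R(1)$ satisfies $\|F-\widetilde F\|\le2e^{-11r^2/32}$. Using $\|\phi\|\le\|F^{-1}\|\,\|F\phi\|$ and (\ref{three}), we obtain the relative error
\begin{equation}
\frac{\|F\phi-\widetilde F\phi\|}{\|F\phi\|}\le2e^{-19r^2/64}\le e^{-r^2/4}.
\label{rel}
\end{equation}

{\it Schmidt rank.} Group the monomials of $Q-R$ according to the smallest index $b$ for which $z_b$ has degree at most $m$. For a given $b$, write
\begin{equation}
A(z)=A_{\rm L}+A_{\rm R}-itz_bh_b,\qquad h_b=\sum_{\alpha=1}^{q^2}e_\alpha\otimes g_\alpha .
\end{equation}
Here $A_{\rm L}$ acts on the sites $j\le b$ and depends only on $z_0,\ldots,z_{b-1}$. The operator $A_{\rm R}$ acts on the sites $j>b$ and depends only on $z_{b+1},\ldots,z_{r-1}$.

The coefficient of $z_b^\mu$ in $\sum_{k\le D}A^k/k!$ is a sum of at most $(D+1)^{\mu+1}q^{2\mu}$ products across the bond $b$. Indeed, we may collect the terms that have the same left factor
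\begin{equation}
A_{\rm L}^{k_0}\,e_{\alpha_1}\,A_{\rm L}^{k_1}\cdots e_{\alpha_\mu}\,A_{\rm L}^{k_\mu},\qquad0\le k_i\le D .
\end{equation}
The right factors do not depend on $z_0,\ldots,z_{b-1}$. So keeping only the monomials in which these variables all have degree greater than $m$ changes only the left factors, and does not increase the number of products.

Moving the cut from the bond $b$ to the bond $0$ multiplies the number of products by at most $q^{2b}$. The factor $e^{iG_{\ell,\ell}t}$ is itself a product across the bond $0$. Summing over $\mu\le m$ and over $b$, we find that $\widetilde F|\phi\ra$ has Schmidt rank at most
\begin{equation}
r\,(m+1)\,(r^3+1)^{m+1}\,q^{2m+2r}\le e^{c_qr}.
\label{rank}
\end{equation}
In the last step we used $m+1\le2r/\ln r\le r$, $\ln(r^3+1)\le4\ln r$ and $2\ln r\le r$.

{\it Entropy.} The best approximation of a state by a vector of given Schmidt rank is its truncated Schmidt decomposition. Therefore (\ref{rel}) and (\ref{rank}) imply
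\begin{equation}
\sum_{i>e^{c_qr}}p_i\le e^{-r^2/2}\qquad\text{for every integer }r\ge r_0 .
\end{equation}
Let $r(i)$ be the least integer $r\ge r_0$ with $i\le e^{c_qr}$. The numbers $\pi_i=e^{-c_qr(i)}\,2^{-(r(i)-r_0+1)}$ sum to at most one. By Gibbs' inequality,
\begin{equation}
E(\Psi(t))\le-\sum_ip_i\ln\pi_i\le c_qr_0+\ln2+(c_q+\ln2)\sum_{r\ge r_0}e^{-r^2/2}\le c_q(r_0+1).
\end{equation}
This proves (\ref{upper}). $\square$

\medskip
Theorem 3 shows that no such bound can hold in the plane at all times. There is, however, a bound at short times. {\it If a single bond joins Alice to Bob in a subgraph of the square lattice, and all bond terms have norm at most $J$, then $E(\Psi(t))\le16q^2Jt$ for $Jt\le1/16$.}

To see this, let $h_0$ be the joining term and $G=H-h_0$. In a nonzero nested commutator of bond terms with a single-site operator $O$, there are at most $4k$ choices for the $k$th bond. Hence
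\begin{equation}
\|e^{-iGs}Oe^{iGs}\|\le\sum_{k\ge0}(8Js)^k\|O\|\le2\|O\|\qquad(0\le Js\le1/16).
\end{equation}
Define the submultiplicative norm $\|W\|_\pi=\inf\sum_\alpha\|A_\alpha\|\,\|B_\alpha\|$, taken over the decompositions $W=\sum_\alpha A_\alpha\otimes B_\alpha$ between Alice and Bob. Expanding $h_0$ in the matrix units of one site shows that $h_0(s)=e^{-iGs}h_0e^{iGs}$ has $\|h_0(s)\|_\pi\le4q^2J$.

The operator $F=e^{-iHt}e^{iGt}$ obeys $\dot F=-iFh_0(t)$, so $\|F\|_\pi$ and $\|F^{-1}\|$ are at most $e^{4q^2Jt}$. Since $|\Psi(t)\ra$ is proportional to $F$ applied to a product state, $\sum_i\sqrt{p_i}\le\|F\|_\pi\|F^{-1}\|\le e^{8q^2Jt}$. The claim follows from $E\le2\ln\sum_i\sqrt{p_i}$.

\section{Conclusions}

We have determined the growth exponent of the entangling capability of non-Hermitian chains. For $q\ge28$ and $J>\gamma>0$, Theorems 1 and 4 give
\begin{equation}
\lim_{t\to\infty}\frac{\ln{\cal E}(t)}{t}=\gamma .
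\end{equation}
Thus the linear bound of Hermitian theory, which has a close analogue for two $PT$qubits \cite{pati,zw}, fails for larger systems at any nonzero gain and loss. The growth can be exponential even for a real spectrum. In the plane, the capability of one bond is finite at short times and infinite after a finite time.

Equation (\ref{main}) also solves an entangled brachistochrone problem to leading order. For large $k$, the least time $t_k$ in which a chain can create $k$ ebits across a bond satisfies
\begin{equation}
\ln k-O(1)\ \le\ \gamma t_k\ \le\ \ln k+\tfrac12\ln\ln k+O(1).
\end{equation}
A Hermitian chain needs a time at least proportional to $k$.

These results have limits. A factor $\sqrt{\gamma t}$ remains between the two bounds in (\ref{main}). We have not found the best exponent for unbroken $PT$ symmetry, or for sites that are single $PT$qubits. The lower bounds use chains and initial states chosen for the time $t$. Also, if the evolution is realized by postselection, the probability of success is a cost that ${\cal E}(t)$ does not count.

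We close with Pati's conjecture. It was not stated formally in Ref.~\cite{pati}, and our results prove the following precise version. Each Hamiltonian in Theorems 2 and 3 has unbroken $PT$ symmetry, and so is equivalent to a Hermitian one through a transformation of the whole system. Suppose that Alice and Bob try to reproduce its evolution in usual quantum theory, with the same local Hilbert spaces. We allow them LOCC, ancillas, and a Hermitian coupling of norm $J$ between two $q$-level systems. By Eq.~(\ref{sie}), preparing the state of Theorem 2 takes them a time
\begin{equation}
\tau\ge\frac{e^{Jt/44}}{(2\ln q+1)J}.
\end{equation}
For the states of Theorem 3, which are all reached in the same time $t$, the time they need diverges with the size of the system. Hence the global equivalence of the two theories does not extend to an equivalence of their dynamics under LOCC.

\end{document}
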